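\documentclass{article}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{restated}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem*{prob}{Problem}
\newtheorem*{example}{Example}

\newcommand{\pats}{\textsc{Pats}}
\newcommand{\NP}{\ensuremath{\mathbf{NP}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bl}{\blacksquare}
\newcommand{\wh}{\square}
\newcommand{\ho}{\boxdot}

\title{Binary pattern tile set synthesis is NP-hard:\\
a short proof without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Binary pattern tile set synthesis (2-\pats) asks for the fewest tile types that
self-assemble a given black and white rectangle from an L-shaped seed. Kari,
Kopecki, Meunier, Patitz, and Seki proved this problem \NP-hard. One lemma in
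their proof rests on an exhaustive search that took about a year of processor
time, and the best proof known to us that can be checked by hand needs 11 colors.

We give a short proof for two colors, with no computation and no case analysis of
tile sets. The idea is to use a verifier that paints essentially as many patterns
as any tile set of its size can. A competitor that paints all of these patterns
has no capacity left to paint anything else.
\end{abstract}

\section{Introduction}

In algorithmic self-assembly, a structure is specified by a collection of small
components and by the local rules under which they stick together. Winfree's
abstract Tile Assembly Model \cite{Winfree} represents the components as square
tiles with glues on their sides. Each type of tile has to be designed separately,
so one would like to use as few types as possible.

Ma and Lombardi \cite{MaLombardi} posed this optimization problem for colored
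rectangular patterns. It is known as \emph{pattern self-assembly tile set
synthesis} (\pats), and as $k$-\pats{} when the input has at most $k$ colors.
Czeizler and Popa \cite{CzeizlerPopa} showed that \pats{} is \NP-hard. Hardness of
$k$-\pats{} was then obtained for $k=60$ by Seki \cite{Seki}, and for $k=29$ and
$k=11$ by Johnsen, Kao, and Seki \cite{JKS29,JKS11}. Kari, Kopecki, Meunier,
Patitz, and Seki \cite{KKMPS} settled the case $k=2$.

The proof in \cite{KKMPS} is computer-assisted. To show that only one set of 13
tile types assembles a certain pattern, it inspects more than $66\cdot10^{12}$
partial assemblies. As far as we know, 11 has remained the smallest number of
colors for which there is a proof that can be checked by hand. (Seki and Winslow
\cite{SekiWinslow} reach three colors for a different problem, in which the glues
of the seed are uniform and cannot be chosen.)

\subsection{Main result}

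We reprove the theorem of \cite{KKMPS} by elementary counting. The only outside
result that we use is the \NP-hardness of graph 3-colorability.

\begin{theorem}\label{thm:main}
$2$-\pats{} is \NP-hard. In fact, it is \NP-hard to decide whether a given binary
rectangular pattern can be uniquely self-assembled with at most $64$ tile types.
\end{theorem}

The threshold in \cite{KKMPS} is 13 rather than 64. We do not recover that smaller
constant, or the better inapproximability ratio that comes with it.

\subsection{Overview of our proof technique}

We keep the two-part plan of \cite{Seki,JKS29,JKS11,KKMPS}: a fixed tile set
verifies a witness hidden in the seed, and a fixed \emph{gadget} pattern stops
other tile sets from cheating. From \cite{KKMPS} we also take the idea of a
verifier made of horizontal, vertical, and diagonal signals. Our verifier $T$ has
64 tile types, and we call the patterns that it paints \emph{woven}. From a graph
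$\Gamma$ we build a pattern $P$ with two properties.

\begin{description}
\item[Property 1.] If $\Gamma$ is 3-colorable, then $P$ is woven. If a certain
triangular part of $P$ is woven, then $\Gamma$ is 3-colorable.
\item[Property 2.] If a directed set of at most 64 tile types assembles $P$, then
every triangle that it can paint is woven.
\end{description}

The new ingredient is Property~2. The earlier proofs show that a competing tile
set is isomorphic to the verifier, and this is the step that costs extra colors or
a computer. We never identify the competitor's tiles. A triangle of side $n$ is
determined by the $n$ tiles on its longest side, so 64 tile types paint at most
$64^n$ triangles. Our verifier paints $64^{n-o(n)}$. If a competitor can paint even
one triangle that is not woven, then it must avoid a fixed word of tiles whenever
it paints a woven one. This costs an exponential factor, so it misses some woven
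triangle. There are finitely many competitors, and the gadget collects one missed
triangle for each.

That forbidding a word costs an exponential factor is a standard fact of symbolic
dynamics \cite[Chapter~4]{LindMarcus}, and our use of it is modeled on the Garden
of Eden theorem of Moore and Myhill \cite{Moore,Myhill}. Counting has also been
used to bound the number of tile types needed for almost all patterns; see, for
example, \cite{DPST}.

The reduction is in Section~\ref{sec:hard}. The gadget is obtained in
Section~\ref{sec:count}.

\section{Preliminaries}

\subsection{Pattern assembly}

Let $[n]=\{0,1,\dots,n-1\}$. All intervals below are intervals of integers. A
\emph{pattern} assigns black or white to each cell of a finite subset of $\Z^2$.
We identify patterns that differ by a translation, and say that a pattern
\emph{contains} each of its restrictions.

A \emph{tile type} has a color, black or white, and a glue on each of its four
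sides. A \emph{rectilinear tile assembly system} (RTAS) consists of a finite set
$S$ of tile types and an L-shaped seed, which presents arbitrarily chosen glues
along the west and south borders of a rectangle. A tile can attach at an empty
cell of the rectangle once the west and south neighbors are present, provided that
it matches the glues of both. An assembly grown in this way is \emph{terminal} if
no further tile can attach. The RTAS \emph{uniquely self-assembles} a rectangular
pattern $P$ if every terminal assembly fills the rectangle with the colors of $P$.
Its \emph{size} is $|S|$; the seed is not counted. The set $S$ is \emph{directed}
if no two of its types agree in both their west and their south glue.

A \emph{tiling} by $S$ of a finite set of cells places a tile from $S$ on each
cell so that abutting glues are equal. We say that $S$ \emph{draws} a pattern if
some tiling has the colors of that pattern. In this case $S$ also draws everything
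that the pattern contains.

An \emph{$n$-triangle} is a pattern with domain
\[
  \Delta_n=\{(x,y)\in[n]\times[n] : x+y\ge n-1\}.
\]
The \emph{base} of $\Delta_n$ consists of the $n$ cells with $x+y=n-1$.

\subsection{The \pats{} problem}

\begin{prob}[2-\pats]\ \\
\textsc{Given:} a black and white rectangular pattern $P$;\\
\textsc{Output:} a smallest RTAS that uniquely self-assembles $P$.
\end{prob}

A smallest solution is always directed \cite{GoosOrponen}. Indeed, if two types
have the same west and south glues, we may delete one of them, since every terminal
assembly of the smaller system is a terminal assembly of the original one.
Moreover, a tiling of a rectangle by a directed set is the only terminal assembly
grown from the seed that presents its west and south border glues. Hence
\emph{$P$ can be uniquely self-assembled with at most $\ell$ tile types if and
only if some directed set of at most $\ell$ tile types draws $P$.}

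\subsection{Graph 3-colorability}

A graph is \emph{3-colorable} if there is a map $\chi$ from its vertices to
$\{1,2,3\}$ with $\chi(u)\ne\chi(v)$ for every edge $uv$. Deciding whether a simple
graph is 3-colorable is \NP-complete \cite{GJS}. We may assume that the graph has
at least one edge and no isolated vertex.

\section{2-\pats{} is \NP-hard}\label{sec:hard}

A \emph{labeling} of $\Z^2$ gives each row $y$ a label $a_y\in\{0,1,2,3\}$, each
column $x$ a label $b_x\in\{0,1,2,3\}$, and each diagonal $i=x-y$ a label
$d_i\in\{0,1\}$. Diagonal $i$ is \emph{marked} if $d_i=1$. The \emph{weave} of the
labeling colors the cell $(x,y)$ with $f(a_y,b_x,d_{x-y})$, where
\[
  f(a,b,d)=
  \begin{cases}
    \text{white} & \text{if $d=0$, or if $a=b\ne0$,}\\
    \text{black} & \text{otherwise.}
  \end{cases}
\]
Thus a weave shows the marked diagonals as black lines, with a hole wherever such
a line passes through the crossing of a row and a column with the same nonzero
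label. A pattern is \emph{woven} if it is a restriction of some weave. Translates
and restrictions of woven patterns are woven.

Let $T$ consist of the 64 tile types $t(a,b,p,q)$ shown in Figure~\ref{fig:tiles},
where $a,b\in\{0,1,2,3\}$ and $p,q\in\{0,1\}$. The west and south glues determine
all four parameters, so $T$ is directed.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
  \draw[thick] (-1,-1) rectangle (1,1);
  \node at (0,0) {$f(a,b,p)$};
  \node[left]  at (-1,0) {$(a,p)$};
  \node[right] at (1,0)  {$(a,q)$};
  \node[below] at (0,-1) {$(b,q)$};
  \node[above] at (0,1)  {$(b,p)$};
\end{tikzpicture}
\caption{The type $t(a,b,p,q)$ has west glue $(a,p)$, east glue $(a,q)$, south glue
$(b,q)$, north glue $(b,p)$, and color $f(a,b,p)$.}
\label{fig:tiles}
\end{figure}

\begin{lemma}\label{lem:T}
$T$ draws every woven pattern.
\end{lemma}

\begin{proof}
Place $t(a_y,b_x,d_{x-y},d_{x-y+1})$ at $(x,y)$. This tile has the required color.
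It agrees with its east neighbor on the glue $(a_y,d_{x-y+1})$, and with its north
neighbor on the glue $(b_x,d_{x-y})$.
\end{proof}

The next lemma takes the place of the computer search. We prove it in
Section~\ref{sec:count}.

\begin{lemma}\label{lem:gadget}
There is a woven square pattern $G$ with the following property. If a directed set
$S$ of at most $64$ tile types draws $G$, then every triangle drawn by $S$ is woven.
\end{lemma}

We fix such a $G$ and labels that produce it. These are constants, independent of
the input to the reduction. In the reduction, each vertex of a graph will be a row
whose label is the color of the vertex. Each edge will be tested by a column that
has a hole in the row of one endpoint and no hole in the row of the other.

\begin{restated}
$2$-\pats{} is \NP-hard, even with the number of tile types fixed to $64$.
\end{restated}

\begin{proof}
Let $\Gamma$ be a graph on the vertex set $[n]$, with $n\ge2$ and no isolated
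vertex. Let $(u_j,v_j)$, for $j\in[m]$, list every edge twice, once in each
direction. Let $s$ be the larger of $nm$ and the side length of $G$, and consider
the squares
\[
  A=[0,s)\times[0,s),\qquad B=[-2s,-s)\times[2s,3s).
\]
They share no row or column. They share no diagonal either, since $-s<x-y<s$ on
$A$ and $-5s<x-y<-3s$ on $B$.

\emph{The pattern.} Place a copy of $G$ inside $B$, and give the rows, columns,
and diagonals that meet this copy the labels of $G$. For each $j\in[m]$, mark the
diagonals through the cells $(nj,u_j)$ and $(nj,v_j)$ of $A$. Set all other labels
to $0$, and call this labeling $\lambda$. It has two properties.
\begin{enumerate}
\item[(a)] For $j\in[m]$ and $y\in[n]$, the cell $(nj,y)$ is on a marked diagonal
if and only if $y\in\{u_j,v_j\}$. This holds because $nj-y=nj'-y'$ with
$y,y'\in[n]$ forces $j=j'$ and $y=y'$.
\item[(b)] A cell in a row of $A$ and a column of $B$, or in a row of $B$ and a
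column of $A$, is on an unmarked diagonal. This holds because such a cell has
$-3s<x-y<-s$.
\end{enumerate}
Let $P$ be the weave of $\lambda$ restricted to $[-3s,3s)\times[-3s,3s)$, with the
$m$ cells $(nj,u_j)$ recolored white. The pattern $P$ contains $G$ and can be
computed from $\Gamma$ in polynomial time. The rows of $A$ have label $0$, so
before the recoloring all cells of $A$ on marked diagonals are black. Therefore,
for each $j\in[m]$,
\begin{equation}\label{eq:cells}
  (nj,u_j)\text{ is white in $P$, while }(nj,v_j)\text{ and }(nj+1,u_j+1)
  \text{ are black.}
\end{equation}
All three cells lie in $A$, as $n,m\ge2$. We show that $\Gamma$ is 3-colorable if
and only if some directed set of at most 64 tile types draws $P$.

\emph{From a coloring to a tile set.} Let $\chi$ be a 3-coloring of $\Gamma$.
Modify $\lambda$ by giving row $v$ the label $\chi(v)$ for each $v\in[n]$, and
column $nj$ the label $\chi(u_j)$ for each $j\in[m]$. All these labels were $0$.
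Hence a cell changes color exactly when it is in a modified row or column, its
diagonal is marked, and its row and column now have the same nonzero label. By (b)
such a cell has the form $(nj,y)$ with $y\in[n]$, and by (a) we have
$y\in\{u_j,v_j\}$. Since $\chi(u_j)\ne\chi(v_j)$, the cells that change are
precisely the cells $(nj,u_j)$, which turn white. So $P$ is woven, and $T$ draws it
by Lemma~\ref{lem:T}.

\emph{From a tile set to a coloring.} Let $S$ be a directed set of at most 64 tile
types that draws $P$. Then $S$ draws $G$. It also draws the restriction of $P$ to
\[
  \{(x,y) : x<s,\ y<s,\ x+y\ge0\},
\]
which is a translate of $\Delta_{2s-1}$ and contains $A$. By
Lemma~\ref{lem:gadget}, this triangle is woven, say by the labeling $(a,b,d)$.

Fix $j$ and apply \eqref{eq:cells}. The cell $(nj+1,u_j+1)$ is black, so its
diagonal is marked. The cell $(nj,u_j)$ is on the same diagonal and is white, so
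$a_{u_j}=b_{nj}\ne0$. The cell $(nj,v_j)$ is black, so $a_{v_j}\ne b_{nj}$. Thus
$a_{u_j}\in\{1,2,3\}$ and $a_{u_j}\ne a_{v_j}$. Every vertex occurs as some $u_j$,
so $v\mapsto a_v$ is a 3-coloring of $\Gamma$.
\end{proof}

\begin{example}
Let $\Gamma$ be the path with edges $01$ and $12$, listed as
$(0,1),(1,0),(1,2),(2,1)$. The lower left part of $A$ is shown below, with the
recolored white cells drawn as $\ho$. The labels in the margins come from the
coloring $\chi(v)=v+1$.
\[
\setlength{\arraycolsep}{2pt}
\begin{array}{r|cccccccccccc}
a_3=0\ &\wh&\wh&\bl&\bl&\wh&\bl&\bl&\bl&\bl&\wh&\bl&\bl\\
a_2=3\ &\wh&\bl&\bl&\wh&\bl&\bl&\bl&\bl&\wh&\ho&\bl&\wh\\
a_1=2\ &\bl&\bl&\wh&\ho&\bl&\bl&\ho&\wh&\bl&\bl&\wh&\wh\\
a_0=1\ &\ho&\wh&\bl&\bl&\bl&\bl&\wh&\bl&\bl&\wh&\wh&\wh\\ \hline
b_x\   &1&0&0&2&0&0&2&0&0&3&0&0
\end{array}
\]
\end{example}

\section{A counting argument for the gadget}\label{sec:count}

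We first show that woven triangles are plentiful, then that 64 tile types cannot
draw all of them and another triangle besides. Lemma~\ref{lem:gadget} follows at
once.

\subsection{Counting woven triangles}

\begin{lemma}\label{lem:many}
Let $K\ge7$ and $n=K^2$. There are at least $64^{\,n-5K}$ woven $n$-triangles.
\end{lemma}

\begin{proof}
We fix a few labels so that all the others can be read from the picture. Among the
$n$ rows, $n$ columns, and $2n-1$ diagonals that meet $\Delta_n$, we prescribe the
following.
\begin{itemize}
\item The top row and the bottom $3K$ rows have label $0$. The $3K$ rows just below
the top row form three bands of $K$ consecutive rows, labeled $1$, $2$, and $3$.
\item The columns are treated in the same way: $b_i=a_i$ whenever $a_i$ has been
prescribed.
\item The $2K-1$ diagonals whose index is divisible by $K$ are marked.
\end{itemize}
This leaves $n-6K-1$ rows, $n-6K-1$ columns, and $2n-2K$ diagonals free. The number
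of ways to label them is
\[
  4^{2(n-6K-1)}\cdot2^{2n-2K}=2^{6n-26K-4}\ge64^{\,n-5K}.
\]
It remains to recover the free labels from the colors on $\Delta_n$.

Each of the diagonals meets the top row or the rightmost column of $\Delta_n$.
These have label $0$, so the cell there is black exactly when the diagonal is
marked.

A free column has $x\ge3K$, so it crosses all three bands of rows inside
$\Delta_n$. Among its $K$ cells in the band labeled $c$, one has $x-y$ divisible by
$K$. That cell is on a marked diagonal, so it is white if and only if $b_x=c$.
These three cells, for $c=1,2,3$, determine $b_x$. The label of a free row is read
from the bands of columns in the same way.
\end{proof}

\subsection{Tile sets that draw too much}

\begin{lemma}\label{lem:miss}
Let $S$ be a directed set of at most $64$ tile types. If $S$ draws a triangle that
is not woven, then there is a woven triangle that $S$ does not draw.
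\end{lemma}

\begin{proof}
Every cell of $\Delta_n$ outside the base has its west and south neighbors in
$\Delta_n$. Since $S$ is directed, induction on $x+y$ shows that a tiling of
$\Delta_n$ is determined by its \emph{base word}, the word in $S^n$ formed by the
tiles on the base from left to right.

Let $w\in S^k$ be the base word of a tiling whose pattern is a $k$-triangle that is
not woven. Any $k$ consecutive cells of the base of $\Delta_n$ form the base of a
translate of $\Delta_k$ inside $\Delta_n$. So if $w$ occurs in the base word of a
tiling of $\Delta_n$, then the pattern of that tiling contains a triangle that is
not woven, and is itself not woven.

Suppose that $S$ draws every woven triangle. Let $K\ge7$ be a multiple of $k$, and
let $n=K^2$. Choose a tiling for each woven $n$-triangle. Different triangles get
different base words. If we cut one of these words into $n/k$ blocks of length $k$,
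then no block equals $w$. With Lemma~\ref{lem:many}, this gives
\[
  64^{\,n-5K}\le(64^k-1)^{n/k},
  \qquad\text{that is,}\qquad
  64^{\,k(1-5/K)}\le64^k-1.
\]
This is false for large $K$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:gadget}}

Renaming glues does not change what a tile set draws, and up to renaming there are
only finitely many directed sets of at most 64 tile types. Let $S_1,\dots,S_r$ be
those among them that draw some triangle that is not woven. By
Lemma~\ref{lem:miss}, for each $i$ there is a woven triangle $Q_i$ that $S_i$ does
not draw.

Let $L$ exceed the side lengths of all the $Q_i$, and translate $Q_i$ by
$(iL,-iL)$. No two of the translated triangles share a row, a column, or a
diagonal, so their labels extend to a single labeling. Let $G$ be a square in the
weave of this labeling that contains them all. Then $G$ is woven, and none of
$S_1,\dots,S_r$ draws it. \qed

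\subsection{A remark on the gadget}

The proof of Theorem~\ref{thm:main} is now complete. It shows that the constant $G$
exists, which is all that a polynomial-time many-one reduction requires, but it
does not bound the size of $G$. A reader who wants an algorithm that can be written
down in full can use the following Turing reduction.

From $N$ one can compute, as above, a labeled woven square $G_N$ that contains all
woven $N$-triangles. Woven triangles extend to larger woven triangles, so $G_N$
satisfies Lemma~\ref{lem:gadget} for all $N$ from some constant $N_0$ on. Say that
a graph \emph{passes test $N$} if the pattern built from it and $G_N$ needs at most
64 tile types. A 3-colorable graph passes every test, and for $N\ge N_0$ no other
graph passes.

Given $\Gamma$, do the following for $N=1,2,\dots$. If $\Gamma$ fails test $N$,
reject. Otherwise, go through the non-edges of a copy of $\Gamma$, adding each one
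if the resulting graph still passes test $N$. Accept if the final graph is complete
multipartite with at most three parts, and otherwise go on to the next $N$. Both
answers are always correct. An edge-maximal 3-colorable graph is complete
multipartite with at most three parts, so the procedure stops by round $N_0$ and
runs in polynomial time.

\end{document}
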